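# Non-uniqueness for the wave equation on domains with growing cracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Maso and Larsen (2011) proved that the wave equation has weak solutions on domains with arbitrary prescribed growing cracks. Uniqueness was left open. We show that it fails in every dimension $d\ge2$. In the plane, the crack is a single $C^\infty$ arc whose tip moves smoothly and arbitrarily slowly. For $d\ge3$, uniqueness fails even among strongly continuous solutions satisfying Griffith's energy balance. In the opposite direction, we prove uniqueness for flat interior cracks with no assumption on their shape or speed.

## 1. Introduction

### The problem

Let $\Omega\subset\mathbb R^d$ be open. A *growing crack* is an increasing family $(\Gamma_t)$ of relatively closed subsets of $\Omega$, all contained in a relatively closed null set $\Gamma$. We study
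$$\ddot u-\Delta u=F\ \text{ in }\Omega\setminus\Gamma_t,\qquad \partial_\nu u=0\ \text{ on }\Gamma_t\cup\partial\Omega. \tag{1}$$

Let $H=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Put
$$V=H^1(\Omega\setminus\Gamma),\qquad V_t=H^1(\Omega\setminus\Gamma_t),\qquad a(u,v)=\int\nabla u\cdot\nabla v .$$
The $V_t$ are increasing closed subspaces of $V$, each dense in $H$.

A *weak solution* on a closed interval $I$ is a weakly continuous $u:I\to V$, with weakly continuous derivative $\dot u:I\to H$, such that $u(t)\in V_t$ and
$$(\dot u(t)-\dot u(s),v)+\int_s^t a(u,v)=\int_s^t(F,v)\qquad\text{for all } s<t,\ v\in V_s. \tag{2}$$
Thus the equation holds in $V_s'$ after time $s$, as in [6]. Lemma 3 gives the equivalent space-time formulation used in [4, 8]. The energy is $E_u=\frac12(\|\dot u\|^2+\|\nabla u\|^2)$.

**Question.** Is a weak solution determined by the crack, the force and the initial data?

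### Previous results

Dal Maso and Larsen [6] proved existence for all growing cracks of bounded surface measure. They obtained uniqueness only for the damped equation. Tasso [13] did the same for elastodynamics. The undamped question is recorded as open in, for example, the introduction of [12].

The known uniqueness theorems require regular growth. Building on Nicaise and Sändig [11], Dal Maso and Lucardesi [7] treat cracks on a $C^2$ hypersurface. They assume that $\Omega\setminus\Gamma_t$ is the image of $\Omega\setminus\Gamma_0$ under a regular and sufficiently slow family of diffeomorphisms. Caponi [1] extended this to systems, and Dal Maso and Toader [8] gave abstract sufficient conditions. Cianci and Dal Maso [4] added a memory term under the geometric hypotheses of [1, 7].

I know of no previous counterexample for (1), and of no uniqueness theorem allowing arbitrary growth.

### New results

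**Theorem A.** Let $\Omega=\mathbb R\times(0,\infty)$, $r\in\mathbb N$ and $\varepsilon>0$. There are $h,\ell\in C^\infty(\mathbb R)$, zero on $(-\infty,0]$ and positive on $(0,\infty)$, with $C^r$ norms below $\varepsilon$ and $\ell$ nondecreasing, such that the following holds. For the crack
$$\Gamma_t=\{(x,h(x)):0<x\le\ell(t)\},$$
problem (1) with $F=0$ has a weak solution $u$ on $\mathbb R$ with
$$u(t)=0\ \text{ for }t\le0,\qquad \sup_t E_u(t)=\limsup_{t\downarrow0}E_u(t)=\tfrac12 .$$
Moreover, $u(t)$ is supported in $\{x^2+y^2\le t^2\}$.

The theorems of [1, 4, 7] do not apply because this crack is born at $t=0$, tangent to the boundary. The energy of $u$ jumps at that instant. In higher dimensions the jump can be removed.

**Theorem B.** Let $d\ge3$ and $\Omega=\mathbb R\times(0,\infty)\times\mathbb R^{d-2}$. With the same $h$ and $\ell$, let
$$\Gamma_t=\{(x,h(x),z):0<x\le\ell(\tfrac54t-\tfrac34z_1)\}.$$
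Then (1) with $F=0$ has a nonzero weak solution $u\in C(\mathbb R;V)\cap C^1(\mathbb R;H)$ that vanishes for $t\le-1$. Its energy is a $C^\infty$ function of $t$, and its support is bounded on bounded time intervals.

Both theorems give counterexamples in the setting of [6]. Restrict $u$ to a time interval $[-2,T]$ and to a box containing its support. The crack then has finite surface measure. Since $u$ vanishes near the initial time, it does not matter in which sense the initial data are imposed.

One can also place the crack inside the body. Extend $u$ by zero to $y<0$, and add a fixed flat crack covering the part of $\{y=0\}$ met by the support.

**Corollary C.** For $d\ge3$ there are a box, a growing crack with smooth fronts on two smooth hypersurfaces, and a force $F\in C(I;H)$ with the following property. Problem (1) has two different weak solutions in $C(I;V)\cap C^1(I;H)$ with the same initial data, and both satisfy Griffith's balance
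$$E_u(t)+\mathcal H^{d-1}(\Gamma_t\setminus\Gamma_s)=E_u(s)+\int_s^t(F,\dot u)\qquad\text{for all }s<t. \tag{3}$$

In particular, the energy inequality does not select a unique solution. Regular memory does not restore uniqueness either. Write $(K*u)(t)=\int_0^tK(t-s)u(s)\,ds$.

**Corollary D.** Let $K\in C^1([0,\infty))$. For the crack of Theorem A, the equation $\ddot u-\Delta(u+K*u)=0$ has a nonzero weak solution vanishing for $t\le0$. Here (2) is understood with $a(u+K*u,v)$ in place of $a(u,v)$.

For flat interior cracks, on the other hand, all hypotheses on the growth can be dropped.

**Theorem E.** Let $\Gamma$ be a compact subset of $\Omega$ contained in a hyperplane. For every increasing family of closed sets $\Gamma_t\subset\Gamma$, problem (1) has at most one weak solution on $[0,T]$ with given force and initial data.

I do not decide uniqueness among strongly continuous solutions when $d=2$, or for arbitrary growth along a curved path without tangencies.

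### Method

Two of our arguments have parallels in Caponi and Sapio's work on fractional viscoelasticity [3].

Their existence proof shifts time away from a singularity at $t=0$ and obtains an energy bound independent of the shift. It then uses the equation against fixed test functions to make the velocities converge weakly at *every* time [3, Lemma 4.1]. Our limit argument is similar, with a singularity of the geometry. Convergence at every time is what lets us prove that the limit is nonzero.

Their uniqueness proof for a fixed crack tests with $u$ rather than $\dot u$ and uses the positivity of a memory kernel [3, Section 5]. Theorem E similarly uses the positivity of the memory kernel generated by a half-space.

The new ingredient is the crack. It cuts off a thin chain of rooms and passages, which act as Helmholtz resonators. Each time the tip pauses, two neighbouring rooms are in resonance, and the smaller hands almost all its energy to the larger. Infinitely many transfers accumulate at $t=0$, with summable losses, so energy arrives from infinite frequency. Cascades from infinite frequency are a classical source of non-uniqueness for equations with time-dependent coefficients; see [5].

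## 2. Preliminaries

For a fixed crack we use the standard theory of the Neumann wave equation on an open set: existence, uniqueness, the energy identity, and propagation at speed at most one.

**Lemma 1 (compactness).** Let $I=[T_0,\infty)$, $u^0\in V_{T_0}$ and $u^1\in H$. Let $u_j:I\to V$ and $\dot u_j:I\to H$ be measurable, defined everywhere, and bounded on bounded intervals uniformly in $j$. Assume that
$$u_j(t)=u^0+\int_{T_0}^t\dot u_j,\qquad \dot u_j(T_0)=u^1,\qquad u_j(t)\in V_{t+1/j}.$$
Assume also that, for each fixed $s,t,v$, the function $u_j$ satisfies (2) up to an error tending to zero.

Then there is a weak solution $u$ with data $(u^0,u^1)$ such that, along a subsequence, $u_j(t)\rightharpoonup u(t)$ in $V$ and $\dot u_j(t)\rightharpoonup\dot u(t)$ in $H$ for every $t$.

*Proof.* Extract a subsequence with $u_j\rightharpoonup u$ in $L^2_{\rm loc}(I;V)$. By (2) with $s=T_0$, for each $v\in V_{T_0}$ the numbers $(\dot u_j(t),v)$ converge to a continuous function of $t$. Density and boundedness give $\dot u_j(t)\rightharpoonup p(t)$ in $H$ for every $t$, with $p$ weakly continuous.

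Hence $u_j(t)\rightharpoonup u^0+\int_{T_0}^tp$ in $H$, and therefore in $V$. This representative of $u$ is continuous in $H$ and locally bounded in $V$, so it is weakly continuous in $V$. Identity (2) passes to the limit. Finally, $u(t-\delta)\in V_t$ for small $\delta>0$, because $V_t$ is weakly closed. Let $\delta\to0$. ∎

**Lemma 2 (existence, cf. [6]).** Given $u^0\in V_{T_0}$, $u^1\in H$ and $F\in L^1_{\rm loc}([T_0,\infty);H)$, there is a weak solution with these data such that
$$\sqrt{2E_u(t)}\le\sqrt{2E_u(T_0)}+\int_{T_0}^t\|F\|.$$
If $F=0$, then $u(t)$ is supported within distance $t-T_0$ of the support of the data.

*Proof.* Divide time into steps of length $1/j$. On each step, solve the wave equation with the crack frozen at the right endpoint. The pieces can be joined because the spaces increase. The resulting function satisfies (2) exactly, as well as the energy and support bounds. Apply Lemma 1 and weak lower semicontinuity. ∎

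**Lemma 3 (space-time form).** In the definition of a weak solution, (2) is equivalent to
$$\int_I\big[a(u,\varphi)-(\dot u,\dot\varphi)-(F,\varphi)\big]\,dt=0 \tag{4}$$
for all $\varphi\in L^2(I;V)\cap H^1(I;H)$ that have compact support in the interior of $I$ and satisfy $\varphi(t)\in V_t$ almost everywhere.

*Proof.* Identity (2) is equivalent to (4) for products $\psi(t)v$, with $v\in V_s$ and $\psi$ smooth and compactly supported in $\{t>s\}$. By density, (4) then holds for all smooth $V_s$-valued functions compactly supported in $\{t>s\}$.

Given a general $\varphi$, mollify it in time with a kernel supported in $(\delta,2\delta)$. The result satisfies $\varphi_\delta(t)\in V_{t-\delta}$. A partition of unity subordinate to intervals $(s,s+\delta)$ writes $\varphi_\delta$ as a finite sum of functions of the preceding kind. Let $\delta\to0$. ∎

## 3. The crack

### Scales

Put
$$k_n=2^{n^2},\qquad \omega_n=k_n^2,\qquad L_n=2^{-n^{5/2}},\qquad M_n=\prod_{1\le j<n}k_j^{-2}.$$
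We use only indices $n\ge n_0$, where $n_0\ge7$ is large. Constants $C$ do not depend on $n$.

Call a sequence *negligible* if it is $O(k_n^{-p})$ for every $p$. The symbol $\eta_n$ denotes any negligible quantity. Since $k_{n+1}\le k_n^2$, negligibility is preserved by shifting the index by one and by multiplying by a power of $k_{n+1}$. Since $\log_2M_n=-\frac23n^3+O(n^2)$, the sequences
$$L_n,\qquad L_n^2/L_{n+1},\qquad M_nL_n^{-p}\quad(\text{any fixed }p) \tag{5}$$
are negligible.

### The path

Let $x_n=2\sum_{j\ge n}L_j$ and $p_n=x_n-L_n$. The $n$-th *room* and *passage* are the intervals
$$I_n=[x_{n+1},p_n],\qquad J_n=[p_n,x_n],$$
each of length $L_n$.

Fix a smooth nondecreasing step function $\beta$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. Define $h$ as follows.

- On $J_n$, set $h=h_n:=\omega_{n-1}^2M_nL_n$.
- On $I_n$, set $h=M_n/L_n$, except on the two end intervals of length $L_n^2$. On those, use affine rescalings of $\beta$ to join this value to $h_{n+1}$ on the left and to $h_n$ on the right.
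- Set $h=0$ on $(-\infty,0]$ and $h=h_{n_0}$ on $[x_{n_0},\infty)$.

For large $n_0$ we have $h_n,h_{n+1}\le M_n/L_n$. Hence $|h^{(i)}|\le C_iM_nL_n^{-2i-1}$ on $I_n\cup J_n$ for every $i\ge0$. By (5), $h$ is smooth on $\mathbb R$, and its $C^r$ norm tends to zero as $n_0\to\infty$. In particular we may assume $h\le1$ and $|h'|\le1$.

Define the *mass* and *resistance* measures on $(0,\infty)$ by $d\mu=h\,dx$ and $d\rho=dx/h$. Then
$$\mu(I_n)=(1+\eta_n)M_n,\qquad \mu(J_n)=\eta_nM_n,\qquad \rho(I_n)=\eta_n/M_n. \tag{6}$$
The first two statements are immediate. The third follows from (5) and
$$M_n\,\rho(I_n)\le M_n\Big(\frac{L_n^2}{h_{n+1}}+\frac{L_n^2}{M_n}+\frac{L_n^2}{h_n}\Big)=\frac{k_n^2L_n^2}{\omega_n^2L_{n+1}}+L_n^2+\frac{L_n}{\omega_{n-1}^2}.$$

The tip will pause above the point $m_n=p_n+L_n\omega_{n-1}^2/\omega_n^2\in J_n$. This choice gives the resonance condition
$$\rho([p_n,m_n])=\frac1{\omega_n^2M_n},\qquad \rho(J_{n+1})=\frac1{\omega_n^2M_{n+1}}. \tag{7}$$

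### The motion

Set
$$\tau_n=\frac{\pi\sqrt{k_n(k_n+1)}}{\omega_n}\le\frac C{k_n},\qquad \sigma_n=k_{n+1}^{-3},$$
$$t_n=\sum_{j\ge n}(\sigma_j+\tau_j),\qquad s_n=t_{n+1}+\sigma_n=t_n-\tau_n.$$
On $[t_{n+1},s_n]$, let $\ell$ increase from $m_{n+1}$ to $m_n$ by a rescaling of $\beta$. On $[s_n,t_n]$, let $\ell=m_n$. Put $\ell=0$ for $t\le0$ and $\ell=m_{n_0}$ for $t\ge t_{n_0}$.

On $[t_{n+1},t_n]$ we have $|\ell^{(i)}|\le C_iL_n\sigma_n^{-i}=\eta_n$. Thus $\ell$ is smooth, and its $C^r$ norm also tends to zero as $n_0\to\infty$.

Define $\Gamma_t$ as in Theorem A, and let $\Gamma$ be the graph of $h$ over $(0,\infty)$.

### Test functions

We define two functions $f_n,g_n$. Both vanish outside the thin region
$$D=\{(x,y):x>0,\ 0<y<h(x)\},$$
and inside $D$ both depend only on $x$ and equal $M_n^{-1/2}$ for $x\le p_n$. The function $f_n$ decreases linearly to zero on $[p_n,m_n]$, and $g_n$ does so on $[p_n,x_n]$. Each is zero further to the right.

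Their discontinuities lie on the graph of $h$, over $(0,m_n]$ and $(0,x_n]$ respectively. Hence $f_n,g_{n+1}\in V_{s_n}$. By (6) and (7),
$$\|f_n\|\to1,\qquad \|\nabla f_n\|=\omega_n,\qquad \|f_n-g_n\|=\eta_n. \tag{8}$$
The supports shrink to the origin, so $f_n\rightharpoonup0$ in $H$.

## 4. Proof of Theorem A

During the $n$-th pause, the functions $e_\pm=f_n\pm g_{n+1}$ are approximate eigenfunctions, with frequencies
$$\nu_+=\frac{\pi k_n}{\tau_n},\qquad \nu_-=\frac{\pi(k_n+1)}{\tau_n}.$$

**Lemma 4.** For every $v\in V_{s_n}$,
$$|a(v,e_\pm)-\nu_\pm^2(v,e_\pm)|\le C\,\omega_n^2k_{n+1}^{-3}\,\|v\|_V .$$

*Proof.* Assume $\|v\|_V\le1$. All estimates below are uniform in $v$.

*Step 1: vertical averages.* Let $\bar v(x)=\int_0^1v(x,\lambda h(x))\,d\lambda$. This function is locally absolutely continuous on $(0,\infty)$, with
$$\bar v'=\int_0^1(v_x+\lambda h'v_y)\,d\lambda .$$
Since $|h'|\le1$, we get $h|\bar v'|^2\le2\int_0^h|\nabla v|^2dy$. By Cauchy–Schwarz,
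$$|\bar v(x)-\bar v(x')|\le\sqrt{2\rho([x,x'])}\qquad(0<x<x'). \tag{9}$$

The square $(m_n,m_n+1)\times(0,1)$ does not meet $\Gamma_{s_n}$. The trace operator maps $H^1$ of a unit square boundedly into $L^4$ of its left side. Hölder's inequality therefore gives $|\bar v(m_n)|\le Ch_n^{-1/4}$, and so
$$\sqrt{M_n}\,|\bar v(m_n)|\le C(M_n/L_n)^{1/4}=\eta_n. \tag{10}$$

*Step 2: the form $a$.* Put $q=\sqrt{M_{n+1}/M_n}=1/k_n$ and
$$A=\sqrt{M_n}\,\big(\bar v(p_n)-\bar v(m_n)\big),\qquad B=\sqrt{M_{n+1}}\,\big(\bar v(p_{n+1})-\bar v(x_{n+1})\big).$$
The gradients of $f_n$ and $g_{n+1}$ are constant on rectangles over $[p_n,m_n]$ and $J_{n+1}$, and vanish elsewhere. Thus (7) and (9) give
$$a(v,f_n)=\omega_n^2A,\qquad a(v,g_{n+1})=\omega_n^2B,\qquad |A|,|B|\le\sqrt2/\omega_n. \tag{11}$$

*Step 3: the two active rooms.* By (6), (9) and (10),
$$\sqrt{M_n}\,\bar v=A+\eta_n\ \text{ on }I_n,\qquad \sqrt{M_{n+1}}\,\bar v=B+qA+\eta_n\ \text{ on }I_{n+1}.$$
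Consequently
$$\int_{I_n}\bar v\,d\mu=\sqrt{M_n}\,(A+\eta_n),\qquad \int_{I_{n+1}}\bar v\,d\mu=\sqrt{M_{n+1}}\,(B+qA+\eta_n). \tag{12}$$

*Step 4: the rest of the chain.* By (6) and (7), $\rho(I_j\cup J_j)\le C/(\omega_{j-1}^2M_j)$. These bounds grow at least geometrically in $j$, because
$$\frac{\omega_j^2M_{j+1}}{\omega_{j-1}^2M_j}=\frac{k_j^2}{k_{j-1}^4}\le\frac12 .$$
Hence (9) and (10) imply, for every $j\ge n$,
$$|\bar v|\le\frac{C}{\omega_{j-1}\sqrt{M_j}}\qquad\text{on }(I_j\cup J_j)\cap(0,m_n].$$
By (6), the intervals $[p_n,m_n]$ and $J_{n+1}$ contribute $\eta_n\sqrt{M_{n+1}}$ to $\int|\bar v|\,d\mu$. The rooms and passages with $j\ge n+2$ contribute at most
$$C\sum_{j\ge n+2}\frac{\sqrt{M_j}}{\omega_{j-1}}\le C\frac{\sqrt{M_{n+2}}}{\omega_{n+1}}=C\sqrt{M_{n+1}}\,k_{n+1}^{-3}.$$
Therefore
$$\int_{(0,m_n)\setminus(I_n\cup I_{n+1})}|\bar v|\,d\mu\le C\sqrt{M_{n+1}}\,k_{n+1}^{-3}. \tag{13}$$

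*Step 5: conclusion.* We have $(v,f_n)=\int\bar vf_n\,d\mu$, and likewise for $g_{n+1}$. By (12) and (13),
$$(v,f_n)=A+qB+q^2A+O(k_{n+1}^{-3}),\qquad (v,g_{n+1})=B+qA+O(k_{n+1}^{-3}).$$
By (11), $q^2(|A|+|B|)\le Ck_n^{-4}\le Ck_{n+1}^{-3}$, since $n\ge7$. Thus
$$(v,e_\pm)=(1\pm q)(A\pm B)+O(k_{n+1}^{-3}),\qquad a(v,e_\pm)=\omega_n^2(A\pm B).$$
The definition of $\tau_n$ gives $\nu_+^2(1+q)=\omega_n^2$ and $\nu_-^2(1-q)=\omega_n^2(1-q^2)$. The lemma follows. ∎

For a weak solution $u$, put
$$P_n(u)=(\dot u(t_n),f_n).$$
This quantity is almost independent of $n$.

**Lemma 5 (transfer).** Let $u$ be any weak solution on $[t_{n+1},t_n]$ with $F=0$ and $\|u(t)\|_V+\|\dot u(t)\|\le R$. Then
$$|P_n(u)-P_{n+1}(u)|\le CR\,2^{-n}.$$

*Proof.* While the tip moves, apply (2) with $v=f_{n+1}\in V_{t_{n+1}}$. By (8),
$$|(\dot u(s_n),g_{n+1})-P_{n+1}(u)|\le R(\sigma_n\omega_{n+1}+\eta_n)\le CR\,2^{-n}. \tag{14}$$

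During the pause $[s_n,t_n]$ we have $V_t=V_{s_n}$. Put $X_\pm(t)=(u(t),e_\pm)$. By (2) and Lemma 4,
$$\ddot X_\pm+\nu_\pm^2X_\pm=G_\pm,\qquad |G_\pm|\le CR\,\omega_n^2k_{n+1}^{-3}.$$
Variation of constants gives
$$\dot X_\pm(t_n)=\cos(\nu_\pm\tau_n)\dot X_\pm(s_n)-\nu_\pm\sin(\nu_\pm\tau_n)X_\pm(s_n)+\int_{s_n}^{t_n}\cos\big(\nu_\pm(t_n-t)\big)G_\pm(t)\,dt .$$
Since $k_n$ is even, $\cos(\nu_\pm\tau_n)=\pm1$ and $\sin(\nu_\pm\tau_n)=0$. The integral is bounded by
$$CR\,\tau_n\omega_n^2k_{n+1}^{-3}\le CR\,(k_n/k_{n+1})^3\le CR\,2^{-n}.$$
Hence
$$P_n(u)=\tfrac12(\dot X_++\dot X_-)(t_n)=\tfrac12(\dot X_+-\dot X_-)(s_n)+O(R2^{-n}).$$
The main term on the right equals $(\dot u(s_n),g_{n+1})$. Combine this with (14). ∎

**Proof of Theorem A.** Let $u_N$ be the solution given by Lemma 2 with $F=0$ and data $(0,f_N)$ at time $t_N$. Extend it by zero to $[-1,t_N)$. Then
$$2E_{u_N}(t)\le\|f_N\|^2,\qquad \|u_N(t)\|\le|t|\,\|f_N\|.$$

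The extended function satisfies (2) with error $(f_N,v)$ if $s<t_N\le t$, and with no error otherwise. Since $f_N\rightharpoonup0$, Lemma 1 gives a limit $u$ that is a weak solution on $[-1,\infty)$. It vanishes for $t\le0$, so it extends by zero to $\mathbb R$. It satisfies $E_u\le\frac12$ and has the stated support.

Fix $n$. For $N>n$, sum the estimate of Lemma 5 over the indices $n,\dots,N-1$. Since $P_N(u_N)=\|f_N\|^2$, we obtain
$$\big|P_n(u_N)-\|f_N\|^2\big|\le C2^{-n},$$
with $C$ independent of $n$ and $N$. The velocities converge weakly at the time $t_n$, so
$$|P_n(u)-1|\le C2^{-n}.$$
As $\|f_n\|\to1$ and $E_u\le\frac12$, it follows that $\|\dot u(t_n)\|\to1$. ∎

## 5. Strong continuity, Griffith's balance and memory

**Proof of Theorem B.** Write $X=(x,y,z)$.

*Step 1: a product crack.* First take the product of the planar crack with $\mathbb R^{d-2}$. Choose $\chi\in C_c^\infty(\{|z|<\frac12\})$ with $\int\chi=1$. Let $U_N$ be given by Lemma 2 with data $(0,f_N\chi)$ at time $t_N$. As above, a subsequence converges to a weak solution $U$ supported in $\{t\ge0,\ |X|\le t+\frac12\}$.

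The function $\int U_N\,dz$ is a planar weak solution for $t\ge t_N$, with data $(0,f_N)$. To see this, test with $v(x,y)$ times a cutoff in $z$ equal to one on the support. These planar solutions are uniformly bounded for $t\le t_{n_0}$. Lemma 5 therefore gives $P_n(\int U\,dz)\to1$.

Replace $U$ by its convolution with $\chi$ in $z$. This preserves both the equation and $\int U\,dz$. Now $U\ne0$ is supported in $\{t\ge0,\ |X|\le t+1\}$. All $z$-derivatives of $W=(U,\dot U,\nabla U)$ are square integrable on bounded time intervals.

*Step 2: a Lorentz transformation.* Let $\Lambda$ replace $(t,z_1)$ by
$$t'=\tfrac54t-\tfrac34z_1,\qquad z_1'=\tfrac54z_1-\tfrac34t,$$
and put $u=U\circ\Lambda$. On the support of $u$,
$$t=\tfrac54t'+\tfrac34z_1'\ge\tfrac12t'-\tfrac34 .$$
Thus $u$ vanishes for $t\le-1$, and its support within $\{t\le T\}$ is bounded for each $T$.

For either crack, the set $Q=\{(t,X):X\in\Omega\setminus\Gamma_t\}$ is open. By Fubini's theorem, the test functions in (4) are the elements of $H^1(Q)$ with compact support in time. By the support properties, it suffices to use those with bounded support.

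The map $\Lambda$ carries the set $Q$ of Theorem B onto that of the product crack. It preserves Lebesgue measure and the form $\nabla u\cdot\nabla\varphi-\dot u\dot\varphi$. Hence $u(t)\in V_t$ for almost every $t$, and $u$ satisfies (4).

*Step 3: continuity.* We have $\partial_{z_1'}=\frac34(\partial_t+\frac53\partial_{z_1})$. Therefore the curve
$$t\mapsto(W\circ\Lambda)(t,x,y,z+\tfrac53t\,e_1)$$
has derivatives of every order in $L^2_{\rm loc}(\mathbb R;L^2(\Omega))$. It is thus a $C^\infty$ curve in $L^2(\Omega)$.

The vector $(u,\dot u,\nabla u)$ is a constant matrix times $W\circ\Lambda$. Translations in $z$ form a strongly continuous group of isometries. It follows that $u\in C(\mathbb R;V)\cap C^1(\mathbb R;H)$ and that $E_u$ is smooth. Continuity from the left gives $u(t)\in V_t$ for every $t$. Lemma 3 completes the proof. ∎

**Proof of Corollary C.** We add a second crack that absorbs the energy produced by the first.

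Take $u$ from Theorem B and an interval $I=[-1,T]$ on which it is not identically zero. Let $S=\operatorname{Im}\sqrt Z$, where $Z=Z_1+iZ_2$, on the plane slit along the negative real axis. Let $\Phi$ be $S$ times a smooth radial cutoff equal to one near the origin. Choose $\chi\in C_c^\infty(\mathbb R^{d-2})$ with $\int\chi^2=1$. For a smooth function $\kappa$, put
$$w=\kappa(t)\,\chi(z)\,\Phi\big(\tfrac54x-\tfrac34t,\ y-y_0\big).$$

Take $y_0$ so large that, for $t\in I$, the support of $w$ lies strictly above both the first crack and the support of $u$. Work in a large box resting on $\{y=0\}$ and containing both supports. Add the flat crack $\{y=y_0,\ x\le ct\}$, where $c=\frac35$. The function $u$ remains a weak solution.

The function $\Phi$ satisfies the Neumann condition on the slit, and $\Delta\Phi\in L^2$. By Lorentz invariance and the product rule, $w$ is a strongly continuous weak solution with force $F=\ddot w-\Delta w\in C(I;H)$.

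Apply the energy identity to $w$ outside a thin tube moving with the front. As the tube shrinks, the flux into it tends to
$$c\kappa^2\oint\Big[\tfrac12(S_{Z_2}^2-S_{Z_1}^2)\,dZ_2+S_{Z_1}S_{Z_2}\,dZ_1\Big]=\frac{c\kappa^2}2\operatorname{Im}\oint\frac{dZ}{4Z}=\frac\pi4c\kappa^2 .$$
This is the classical energy release formula; compare [2]. Hence
$$E_w(t)-E_w(s)+\frac{\pi c}4\int_s^t\kappa^2=\int_s^t(F,\dot w).$$

The total area $\mathcal A(t)$ of the two cracks in the box is smooth, and $\mathcal A'>0$ on $I$. Multiply $u$ by a small positive constant so that $|E_u'|<\mathcal A'$ on $I$. Choose the smooth function $\kappa>0$ by
$$\tfrac{\pi c}{4}\kappa^2=\mathcal A'+E_u' .$$
The solutions $w+u$ and $w-u$ have the same initial data. Since the supports are disjoint, $E_{w\pm u}=E_w+E_u$ and $(F,\dot u)=0$. Both therefore satisfy (3). ∎

**Proof of Corollary D.** Let $\tilde K\in C^1$ be the resolvent kernel, so that $w=u+K*u$ is equivalent to $u=w+\tilde K*w$. Convolution over the past preserves the constraint $w(t)\in V_t$. It therefore suffices to find a nonzero weak solution $w$ of (1), vanishing for $t\le0$, with force
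$$\mathcal Fw=-\tilde K(0)\dot w-\tilde K'*\dot w .$$

Let $w_0$ be the solution of Theorem A. Let $w_{j+1}$ be given by Lemma 2 with force $\mathcal Fw_j$ and zero data at time $0$. By induction,
$$\sqrt{2E_{w_j}(t)}\le(C_Tt)^j/j!\qquad(0\le t\le T).$$
So $w=\sum_jw_j$ converges locally uniformly in the energy space and solves the required equation. Finally $\|\dot w(t_n)-\dot w_0(t_n)\|\to0$, so $\|\dot w(t_n)\|\to1$. ∎

## 6. Flat cracks

The next lemma plays the role of the positivity lemma [3, Lemma 5.2]. The underlying positivity of the half-space Dirichlet-to-Neumann operator is classical; see Lebeau and Schatzman [10] and Ha-Duong [9]. What matters here is that it needs only the test function $\theta(t)u$, which is admissible for every growing crack.

Write points of $\mathbb R^d_+$ as $(x',y)$ with $y>0$.

**Lemma 6.** Let $w\in H^1((-\infty,\delta)\times\mathbb R^d_+)$ solve $\ddot w=\Delta w$ in distributions and vanish for $t<0$. Let $\theta(t)$ be smooth and nonincreasing, and zero near $[\delta,\infty)$. Then
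$$\iint\big(\theta|\nabla w|^2-\dot w\,\partial_t(\theta w)\big)\ \ge\ \frac12\int|\dot\theta(t)|\,\|w(t,\cdot,0)\|^2_{L^2(\mathbb R^{d-1})}\,dt .$$

*Proof.* Both sides are continuous in the $H^1$ norm. We may therefore mollify $w$ in $x'$, and in $t$ with a kernel supported in positive times. The equation controls the $y$-derivatives, so all derivatives of $w$ then belong to $L^2$. After integration by parts, the left side equals
$$\int\theta\int_{y=0}w\,(-\partial_yw)\,dx'\,dt .$$

Let $\phi(t,\xi)$ and $N(t,\xi)$ be the Fourier transforms in $x'$ of $w$ and $-\partial_yw$ on $\{y=0\}$. The Dirichlet problem with zero past has a unique solution, which depends causally on the boundary values. We may thus cut off $\phi$ after the support of $\theta$ and take the Laplace transform in time.

The transformed solution is $e^{-y\sqrt{s^2+|\xi|^2}}\hat\phi(s,\xi)$. For $\operatorname{Re}s>0$ we have
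$$\sqrt{s^2+|\xi|^2}=s+\frac1\pi\int_{-|\xi|}^{|\xi|}\frac{\sqrt{|\xi|^2-\lambda^2}}{s-i\lambda}\,d\lambda .$$
Hence, on the support of $\theta$,
$$N=\dot\phi+K_\xi*\phi,\qquad K_\xi(t)=\frac1\pi\int_{-|\xi|}^{|\xi|}\sqrt{|\xi|^2-\lambda^2}\;e^{i\lambda t}\,d\lambda .$$
It follows that
$$\operatorname{Re}(\bar\phi N)=\frac12\,\partial_t\Big(|\phi|^2+\frac1\pi\int_{-|\xi|}^{|\xi|}\sqrt{|\xi|^2-\lambda^2}\;\Big|\int_0^te^{-i\lambda\tau}\phi(\tau,\xi)\,d\tau\Big|^2d\lambda\Big).$$
Multiply by $\theta$, integrate by parts in $t$, and discard the second term, which is nonnegative. Integrating in $\xi$ and using Plancherel's theorem gives the claim. ∎

**Proof of Theorem E.** Assume $\Gamma\subset\{y=0\}$. Let $u$ be the difference of two solutions with the same data. Extend it by zero to $t<0$, where we put $\Gamma_t=\Gamma_0$. Fix $\delta\in(0,T]$ with $3\delta<\operatorname{dist}(\Gamma,\mathbb R^d\setminus\Omega)$. It suffices to prove that $u=0$ on $[0,\delta]$, since the argument can then be repeated.

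First we remove the outer boundary. Let $\chi$ be smooth, zero near $\Gamma$, and equal to one outside the $\delta$-neighbourhood of $\Gamma$. Then $\chi u$ solves the wave equation in the uncracked domain, with zero data and force
$$-2\nabla\chi\cdot\nabla u-u\,\Delta\chi\in L^\infty(0,T;H).$$
This force is supported within distance $\delta$ of $\Gamma$. By uniqueness and finite propagation for the uncracked problem, $u(t)$ is supported within distance $2\delta$ of $\Gamma$ for $t\le\delta$. We may therefore extend $u$ by zero to $\mathbb R^d$.

Now take $\varphi=\theta u$ in (4), with $\theta$ as in Lemma 6. Applying that lemma in the two half-spaces gives
$$0\ge\frac12\int|\dot\theta|\,\Big(\|u(t,\cdot,0^+)\|_{L^2}^2+\|u(t,\cdot,0^-)\|_{L^2}^2\Big)\,dt .$$
Since $\theta$ is arbitrary, both traces vanish for almost every $t<\delta$. In each half-space, $u$ is thus a finite-energy solution of the homogeneous Dirichlet problem with zero initial data. Hence $u=0$ on $[0,\delta]$. ∎
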